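# Quantum Stochastic Synchronization without a Coupling Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal noise can lock the tunneling events of a symmetric spin-boson system to a periodic signal that is too fast to be followed at zero temperature. This effect has been reported only for a Kondo parameter $\alpha>1$. Within the same golden-rule description we prove that it occurs, with arbitrarily high quality, for every $\alpha>0$, provided the bath spectrum decays fast enough. The actual threshold lies in the cutoff: for a cutoff $\exp[-(\omega/\omega_c)^\gamma]$, the attainable quality is unbounded if and only if $\gamma>1/2$. We also obtain sharp growth laws for the optimal quality at strong driving and at strong coupling. In an exactly solvable example with $\alpha=1/2$, heating raises the quality factor from $1.45$ to above $100$.

---

The entrainment of a noisy system by a periodic signal is one of the most widespread effects in nonlinear dynamics [1]. In bistable systems noise can even be its cause, as in stochastic resonance [2] and in the locking of hopping events to a drive [3,4]. Quantum stochastic resonance was predicted for the spin-boson model [5,6] and has since been observed in the counting statistics of quantum dots [7]. Phase locking has also been studied for quantum oscillators [8].

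The work closest to ours is that of Goychuk *et al.* [9]. They showed that thermal noise can lock the tunneling of a symmetric two-level system to a rectangular signal that is faster than the zero-temperature tunneling rate. Their evidence was a numerical evaluation of the rates at $\alpha=10$. They did not find the effect for $\alpha\le1$, in line with the theory of stochastic resonance in symmetric systems [5,6], and a sequel lists a supercritical coupling among its conditions [10].

This leaves two questions, which to our knowledge have remained open. Is strong coupling necessary? How good can noise-induced synchronization become? Heating must speed up the downhill transitions while leaving uphill transitions rare, so what matters is the thermal enhancement of the rate at a bias much larger than the temperature. We show that in the inverted regime of charge transfer [11] this enhancement can be arbitrarily large at any coupling.

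We use the model of Ref. [9], in units $\hbar=k_B=\omega_c=1$:

$$
\hat H(t)=\tfrac12\epsilon(t)\hat\sigma_z+\tfrac12\Delta\hat\sigma_x+\tfrac12\hat\sigma_z\sum_j\kappa_j(\hat b_j^\dagger+\hat b_j)+\sum_j\omega_j\hat b_j^\dagger\hat b_j .\tag{1}
$$

The bias switches between $\pm\epsilon$ every half period $\pi/\Omega$. The spectral density is $J(\omega)=\pi\sum_j\kappa_j^2\delta(\omega-\omega_j)=2\pi\alpha\,\omega f(\omega)$. The cutoff function $f\ge0$ is bounded and integrable, with $f(0^+)=1$, and Ref. [9] treats $f=e^{-\omega}$. The reorganization energy is $\lambda=2\alpha\int_0^\infty f\,d\omega$.

For small $\Delta$ the particle performs a two-state jump process. Its downhill and uphill rates are $(\pi\Delta^2/2)P_T(\pm\epsilon)$, where [9,12,13]

$$
P_T(E)=\int\frac{dt}{2\pi}\,e^{iEt-Q(t)},\qquad
Q(t)=2\alpha\int_0^\infty\! d\omega\,\frac{f(\omega)}{\omega}\left[1-e^{-i\omega t}+2n(\omega)(1-\cos\omega t)\right].\tag{2}
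$$

Here $n(\omega)=(e^{\omega/T}-1)^{-1}\le T/\omega$, and $P_T(-E)=e^{-E/T}P_T(E)$. Let $W$ be the sum of the two rates and $W_0$ its value at $T=0$. We measure the driving frequency by $\nu=\Omega/W_0$.

All results below concern this jump process. The amplitude $\Delta$ drops out at fixed $\nu$, so it may be taken small after the other parameters have been chosen. The half period, which scales as $\Delta^{-2}$, is then long compared with every bath time scale. Corrections at finite $\Delta$ are not estimated here; see Ref. [14] for rigorous work on the undriven Hamiltonian.

Equation (2) has the Lévy–Khintchine form [15]. Thus $P_T$ is the probability density of a sum $X+Y$ of independent random energies. The spontaneous part $X\ge0$ has density $P_0$ and consists of Poissonian jumps $\omega$ with intensity $2\alpha f/\omega$. The thermal part $Y$ is symmetric and has jumps $\pm\omega$, each with intensity $2\alpha fn/\omega$. The thermal gain is

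$$
G:=\frac{W}{W_0}=(1+e^{-\epsilon/T})\frac{P_T(\epsilon)}{P_0(\epsilon)},\qquad P_T(\epsilon)=\langle P_0(\epsilon-Y)\rangle .\tag{3}
$$

We need four standard properties of these variables.

(i) Differentiating the Laplace transform of $X$ gives Minnhagen's equation [13,16],

$$
E\,P_0(E)=2\alpha\int_0^E f(E-y)P_0(y)\,dy .\tag{4}
$$

The right side is the convolution of a bounded and an integrable function, so $P_0$ is continuous for $E>0$. It is also positive there. Indeed, since $f>0$ near zero, Eq. (4) would propagate a zero at $E$ to all of $(0,E)$, whereas a driftless sum of positive jumps has $\Pr(X<E)>0$.

(ii) For $T>0$ the thermal intensity behaves as $2\alpha T/\omega^2$ near zero. Hence $|e^{-Q(t)}|$ decays exponentially, locally uniformly in $T$, and $G$ is continuous in $(\epsilon,T)$.

(iii) One has $\langle Y^2\rangle=4\alpha\int f\omega n\,d\omega\le2\lambda T$. As $T\to\infty$, dominated convergence in Eq. (2) shows that $Y/\sqrt T$ tends to a centered Gaussian of variance $2\lambda$.

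(iv) If $f$ is nonincreasing, the density $\rho(y)$ of $Y$ is nonincreasing in $|y|$. This is because a symmetric unimodal jump intensity generates a symmetric unimodal law [15].

As in Refs. [3,4,9], each jump advances the phase by $\pi$. Let $m$ and $v$ be the long-time mean and variance of the number of jumps per half period. Then $m=\overline\Omega_{\rm ph}/\Omega$ is the locking ratio, and the inverse Fano factor $R=m/v$ measures the quality of synchronization. Put

$$
h=\frac{\pi G}{2\nu},\qquad a=\tanh h,\qquad \delta=\tanh\frac{\epsilon}{2T},\qquad b=1-\delta^2 .
$$

The exact results of Refs. [4,9] can be rearranged as

$$
m=\delta^2a+bh,\qquad v=\delta^4a(1-a^2)+bh+\delta^2b\,k,\qquad k=h-2a+2h(1-a^2).\tag{5}
$$

These are the first two derivatives at $\chi=0$ of the cumulant generating function per half period, $-h+\operatorname{arsinh}[e^\chi\sinh(hr)/r]$ with $r^2=\delta^2+be^{2\chi}$. At $T=0$ they give $m=\tanh(\pi/2\nu)$ and $R=\cosh^2(\pi/2\nu)$, so there is no locking for $\nu\gg1$.

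Equation (5) implies the bounds

$$
\max\left\{\operatorname{sech}^2h,\ \operatorname{sech}^2\frac{\epsilon}{2T}\right\}\le\frac1R\le\operatorname{sech}^2h+2(1+h)\operatorname{sech}^2\frac{\epsilon}{2T},\qquad -\frac1R\le m-1\le\frac mR .\tag{6}
$$

To see this, note first that $0\le k\le h$. The upper bound follows from $2h\le\sinh2h$. For the lower bound, comparing Taylor series gives $\sinh h\le h(2+\cosh h)/3$, and hence $3k/h\ge1-4\operatorname{sech}h+6\operatorname{sech}^2h>0$. Since $a\le m\le h$, we have $v\ge bh\ge bm$. Moreover,

$$
v-(1-a^2)m\ge b\delta^2(3-a^2)(h-a)\ge0,\qquad \frac vm\le1-a^2+\frac{2bh}{a},
$$

and $h/a\le1+h$. The last part of Eq. (6) follows from $m-1=b(h-a)-(1-a)$, together with $bh\le v$ and $1-a\le1-a^2\le1/R$. A large $R$ therefore guarantees frequency locking as well as phase locking.

We can now state the results. Let $R_*=\sup_{T>0}R$ be the best quality that can be reached by tuning the temperature, and let $\simeq$ mean that the ratio of the two sides tends to one.

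**(A)** *Suppose that $\int_0^\infty f(\omega)e^{c\sqrt\omega}d\omega<\infty$ for every $c>0$. Then, for every $\alpha>0$ and every $\nu>0$, $R_*$ is unbounded as a function of $\epsilon$.*

**(B)** *Let $f=e^{-\omega^\gamma}$ with $0<\gamma\le1/2$, or let $f=(1+\omega^2)^{-1}$. For every $\alpha>0$ there is a constant $C$ such that, for all $\epsilon$, $T$ and $\nu$,*

$$
R\le\max\{\cosh^2(1/2),\ \cosh^2(C/\nu)\}.
$$

**(C)** *Let $f=e^{-\omega^\gamma}$, and keep $\nu$ and all parameters other than the diverging one fixed. Then*

$$
\ln R_*\simeq4\ln2\;\frac{\alpha\,\epsilon}{\ln\epsilon}\qquad(\gamma=1,\ \epsilon\to\infty),\tag{7}
$$

$$
\ln R_*\simeq\frac{2\sqrt2\,\pi}{3}\,\frac{\alpha^{3/2}}{\sqrt{\ln\alpha}}\qquad(\gamma=1,\ \alpha\to\infty),\tag{8}
$$

$$
\ln R_*\simeq\frac{\lambda\gamma^2}{2\gamma-1}\,\frac{\epsilon^{2\gamma-1}}{\ln\epsilon}\qquad(\tfrac12<\gamma<1,\ \epsilon\to\infty).\tag{9}
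$$

*In each case the optimal temperature obeys $T\simeq\epsilon/\ln R_*$.*

Result (A) covers the exponential and Gaussian cutoffs, and every Ohmic bath of finite bandwidth, however structured. Under (B), a sufficiently fast signal gives $R<1.28$ at every amplitude and temperature. Equation (8) quantifies the strong-coupling regime of Ref. [9]. The borderline $e^{-\sqrt\omega}$ is known in probability theory as the limit of "square-root insensitivity" of heavy tails [17], and the proof of (A) adapts that idea.

We begin with (A). It suffices to find, for any $g>2$ and $M>0$, a point with $G=g$ in the connected region

$$
\mathcal D=\{(\epsilon,T):T>0,\ \epsilon\ge\max(1,MT)\}.
$$

At such a point $h=\pi g/2\nu$. Choosing first $g$ and then $M$ large makes the upper bound on $1/R$ in Eq. (6) as small as desired. Suppose that no such point exists. By continuity, either $G>g$ throughout $\mathcal D$ or $G<g$ throughout $\mathcal D$. Write $F(x)=\Pr(X\ge x)$, which is positive by (i).

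In the first case, $2P_T(\epsilon)>gP_0(\epsilon)$ for $\epsilon\ge1$ and $T\le1/M$. Integration gives $2\Pr(X+Y\ge1)\ge gF(1)$. As $T\to0$, the left side tends to $2F(1)$ by (iii), which is a contradiction.

In the second case, take $x\ge1$ and $T=x/M$, and integrate $P_T<gP_0$ over $\epsilon\ge x$:

$$
gF(x)\ge\Pr(X+Y\ge x)\ge F(x-\sqrt x)\,\Pr(Y\ge\sqrt x).\tag{10}
$$

By (iii), the last factor has a positive limit as $x\to\infty$. Hence $F(x)\ge pF(x-\sqrt x)$ for some $p\in(0,1)$ and all $x\ge x_0$. Each step $x\to x-\sqrt x$ lowers $\sqrt x$ by at least $1/2$, so $F(x)\ge p^{2\sqrt x}F(x_0)$. It follows that $\langle e^{c\sqrt X}\rangle=\infty$ for $c>2\ln(1/p)$.

On the other hand, the sum $X_1$ of the jumps below $1$ has all exponential moments. Subadditivity of the square root gives

$$
\langle e^{c\sqrt X}\rangle\le\langle e^{c\sqrt{X_1}}\rangle\exp\left[2\alpha\int_1^\infty\frac{f}{\omega}\left(e^{c\sqrt\omega}-1\right)d\omega\right]<\infty .
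$$

This contradiction proves (A).

For (C), let $L$ denote the right side of Eq. (7), (8) or (9), and put $T_*=\epsilon/L$. We shall show that, for each fixed $u>0$,

$$
\sup_{T\le uT_*}G\le L^{u^q+o(1)},\qquad G\big|_{T=uT_*}\ge L^{u^q-o(1)},\tag{11}
$$

where $q=2$ for Eq. (8) and $q=1$ otherwise.

These estimates imply (C). Take first $u<1$. By Eq. (6), $\ln R\le2h=o(L)$ for $T\le uT_*$, while $\ln R\le\epsilon/T\le L/u$ for larger $T$. Next take $u>1$ and $T=uT_*$. Then $h/L\to\infty$ and $\ln h=O(\ln L)$, so Eq. (6) gives $\ln R\ge L/u-O(\ln L)$. Letting $u\to1$ proves $\ln R_*\simeq L$. The two upper bounds also exclude any optimal temperature other than $T\simeq T_*$.

For the exponential cutoff, $P_0(E)=E^{2\alpha-1}e^{-E}/\Gamma(2\alpha)$, and therefore

$$
\frac{P_T(\epsilon)}{P_0(\epsilon)}=\left\langle e^{Y}(1-Y/\epsilon)^{2\alpha-1};\ Y<\epsilon\right\rangle ,\tag{12}
$$

where the semicolon restricts the average to the stated event. The known closed form of $Q$ [9,12] gives, for $|\theta|<1+1/T$,

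$$
K(\theta):=\ln\langle e^{\theta Y}\rangle=2\alpha\ln\frac{\Gamma(1+T+\theta T)\,\Gamma(1+T-\theta T)}{\Gamma(1+T)^2}.\tag{13}
$$

We write $\langle\cdot\rangle_\theta$ for averages with the tilted density $e^{\theta y-K(\theta)}\rho(y)$. Its cumulants are the derivatives of $K$ at $\theta$.

Let $\epsilon\to\infty$ with $T\le uT_*=u\ln\epsilon/(4\alpha\ln2)$, and take $\theta=1$. By Eq. (13), each tilted moment of $Y$ is bounded by a power of $\ln\epsilon$. The range $Y\le\epsilon/2$ therefore contributes $e^{K(1)}[1+o(1)]$ to Eq. (12).

In the range $\epsilon/2<y<\epsilon$, property (iv) bounds the tilted density by $e$ times the tilted probability of $[y-1,y]$. By Chebyshev's inequality this is $o(1/\epsilon)$. Since $\int_0^\epsilon(1-y/\epsilon)^{2\alpha-1}dy=\epsilon/2\alpha$, this range is negligible, even for $\alpha<1/2$. Thus, uniformly for $T\le uT_*$,

$$
G\simeq\left[\frac{\Gamma(1+2T)}{\Gamma(1+T)^2}\right]^{2\alpha}.\tag{14}
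$$

The right side increases with $T$, and its logarithm is $4\alpha T\ln2+O(\ln T)$ at large $T$. At $T=uT_*$ this is $\simeq u\ln L$, which proves Eq. (11) and hence Eq. (7).

Now let $\alpha\to\infty$ with $T\le uT_*$, where $T_*^2=9\epsilon^2\ln\alpha/(8\pi^2\alpha^3)$. Take $\theta=1-(2\alpha-1)/\epsilon$. Equation (12) becomes

$$
\frac{P_T(\epsilon)}{P_0(\epsilon)}=e^{K(\theta)}\left\langle\left[e^{Y/\epsilon}\max(1-Y/\epsilon,0)\right]^{2\alpha-1}\right\rangle_\theta .
$$

For $\alpha\ge2$, the quantity being averaged lies between $1-2\alpha Y^2/\epsilon^2$ and $1$. Both $T$ and $\theta T$ tend to zero, so Eq. (13) gives

$$
\langle Y^2\rangle_\theta=O\!\left(\frac{\ln^2\alpha}{\alpha^2}\right),\qquad K(\theta)\simeq\frac{\pi^2}{3}\alpha\theta^2T^2\simeq\frac{4\pi^2\alpha^3T^2}{3\epsilon^2}.
$$

The average thus tends to one uniformly. At $T=uT_*$ we have $K\simeq\frac32u^2\ln\alpha\simeq u^2\ln L$. This proves Eq. (11) and hence Eq. (8).

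It remains to treat the slowly decaying cutoffs, $f=e^{-\omega^\gamma}$ with $0<\gamma<1$ and $f=(1+\omega^2)^{-1}$. We use the classical separation of small and large jumps [18]. From here on, $c$ and $C$ denote positive constants independent of $\epsilon$ and $T$. Both families obey

$$
f(y)f(E-y)\le f(E)\,\varphi(\min\{y,E-y\}),\qquad0\le y\le E,\tag{15}
$$

with a bounded and integrable $\varphi$. One may take $\varphi(y)=\exp[-(2-2^\gamma)y^\gamma]$ and $\varphi=4f$, respectively.

Set $U(E)=EP_0(E)/[2\alpha f(E)]$. Equation (4) gives $\Pr(X\le E)\le U(E)\le1/f(E)$, so $U$ is locally bounded. Splitting the integral in Eq. (4) at $y=\ell$ and using Eq. (15), we find

$$
U(E)\le\frac{\|\varphi\|_\infty}{f(\ell)}+\frac{4\alpha\|\varphi\|_1}{\ell}\sup_{y\le E}U(y).
$$

The choice $\ell=8\alpha\|\varphi\|_1$ shows that $U$ is bounded. Hence

$$
c\,f(E)/E\le P_0(E)\le C\,f(E)/E\qquad(E\ge1).\tag{16}
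$$

Assume now that $\epsilon\ge2$ and $T\le\epsilon$, and introduce the even weight

$$
w(E)=\frac{f(|E|)}{1+E^2/\epsilon}.
$$

By Eq. (16), $w(\epsilon)$ is comparable to $P_0(\epsilon)$, and $P_0(E)\le C[w(E)+w(\epsilon)]$ for $E\ge1$. By (iv), the energies $E<1$ contribute to $P_T(\epsilon)$ at most

$$
\rho(\epsilon-1)\le\Pr(\epsilon-2\le Y\le\epsilon-1)\le\langle w(\epsilon-Y)\rangle/w(2),
$$

and $w(2)\ge f(2)/3$. Thus $G\le C[1+\langle w(\epsilon-Y)\rangle/w(\epsilon)]$.

Write $Y=Z+Z'$, where $Z$ contains the jumps with $|\omega|\le\sqrt\epsilon$. The jump intensity of $Z'$ is at most $4\alpha w(\omega)$, and its total weight is at most $4\lambda$.

The weight satisfies $w*w\le Cw$. Indeed, for $0\le y\le E$, Eq. (15) gives $w(y)w(E-y)\le4w(E)\varphi(\min\{y,E-y\})$. Outside this interval, one factor is at most $w(E)$ and the other has a uniformly bounded integral. Summing the Poisson series for $Z'$ yields $\langle w(E-Z')\rangle\le Cw(E)$, and therefore

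$$
G\le C\left[1+\frac{\langle w(\epsilon-Z)\rangle}{w(\epsilon)}\right].\tag{17}
$$

For the small jumps we use $y^2/2\le\cosh y-1\le y^2e^{|y|}/2$, which gives

$$
2\alpha\tau^2\int_0^{\sqrt\epsilon}\!f\,\omega n\,d\omega\ \le\ \ln\langle e^{\tau Z}\rangle\ \le\ 2\alpha T\tau^2\int_0^{\sqrt\epsilon}\!f\,e^{|\tau|\omega}d\omega .\tag{18}
$$

To prove Eq. (9), let $1/2<\gamma<1$ and $\theta=\gamma\epsilon^{\gamma-1}$. Then $\lambda T_*\theta^2=(2\gamma-1)\ln\epsilon\simeq\ln L$, and $1\ll T_*\ll\epsilon$. If $\tau$ is a fixed positive multiple of $\theta$ and $\epsilon$ is large, then $\tau\omega\le\omega^\gamma/2$ on the range of integration in Eq. (18). Dominated convergence gives

$$
\ln\langle e^{\tau Z}\rangle\le[1+o(1)]\,\lambda T\tau^2\qquad(T\le uT_*),\tag{19}
$$

with asymptotic equality at $T=uT_*$.

Fix $0<\eta<1$. For $Z\le\eta\epsilon$,

$$
\frac{w(\epsilon-Z)}{w(\epsilon)}\le\frac{1+e^{\tau Z}}{(1-\eta)^2},\qquad\tau=(1-\eta)^{\gamma-1}\theta .
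$$

For $Z>\eta\epsilon$, the ratio is at most $(1+\epsilon)e^{\epsilon^\gamma}$. This event is negligible, since Eq. (19) with $\tau=2\epsilon^{\gamma-1}/\eta$ bounds its probability by $\epsilon^{O(1)}e^{-2\epsilon^\gamma}$. Inserting Eq. (19) into Eq. (17) and then letting $\eta\to0$ proves the upper bound in Eq. (11).

For the lower bound, retain only the event that $Z'$ has no jumps and $|Z|\le\epsilon/2$. The first condition has probability at least $e^{-4\lambda}$. Concavity gives $f(\epsilon-Z)\ge f(\epsilon)e^{\theta Z}$, so by Eq. (16)

$$
G\ge c\,\langle e^{\theta Z};\,|Z|\le\epsilon/2\rangle\ge c\left[\langle e^{\theta Z}\rangle-1-e^{-\theta\epsilon/2}\langle e^{2\theta Z}\rangle\right].
$$

At $T=uT_*$, the first term in the bracket is $L^{u+o(1)}$ and the last tends to zero. This completes the proof of (C).

We turn to (B). For $T>\epsilon$, Eq. (6) gives $R\le\cosh^2(1/2)$. It therefore suffices to show that $G$ is bounded for $T\le\epsilon$.

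Let $\epsilon\ge2$. For the cutoffs in (B),

$$
w(\epsilon-z)\le Cw(\epsilon)\,e^{4|z|/\sqrt\epsilon}.
$$

For $z\le0$ this follows from monotonicity. For $0<z\le\epsilon/2$ it follows from $\epsilon^\gamma-(\epsilon-z)^\gamma\le z/\sqrt\epsilon$ and from the fact that each Lorentzian factor changes by at most a factor of four. For $z>\epsilon/2$ it follows from $w\le1$ and $1/w(\epsilon)\le Ce^{2\sqrt\epsilon}$. With $\tau=\pm4/\sqrt\epsilon$, Eq. (18) gives $\ln\langle e^{\tau Z}\rangle\le16e^4\lambda$. Equation (17) then shows that $G\le C$.

Finally, let $\epsilon\le2$ and put $\Phi(E)=\Pr(X\le E)$. Equation (4) gives $2\alpha f(E)\Phi\le E\Phi'\le2\alpha\Phi$. Since $\int_0^2(1-f)\,d\omega/\omega<\infty$, the functions $\Phi$ and $P_0$ are comparable on $(0,2]$ to $E^{2\alpha}$ and $E^{2\alpha-1}$, respectively. The bound $P_0\le CE^{2\alpha-1}$ extends to all $E$, because $P_0\le2\alpha/E$. Splitting the convolution at $E=\epsilon/2$ and using (iv), we obtain

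$$
P_T(\epsilon)\le\Phi(\epsilon/2)\,\rho(\epsilon/2)+C\epsilon^{2\alpha-1}\left\langle(1+|Y|/\epsilon)^{2\alpha}\right\rangle .
$$

By (iv), $\rho(\epsilon/2)\le1/\epsilon$. The odd cumulants of $Y$ vanish, and the even ones obey $4\alpha\int f\omega^{j-1}n\,d\omega\le C_jT^j$. All moments of $Y/\epsilon$ are therefore bounded, so $P_T(\epsilon)\le CP_0(\epsilon)$. This proves (B).

The apparent special role of $\alpha=1$ can be read from the low-temperature expansion of Eq. (12),

$$
G=1+\frac{\pi^2\alpha T^2}{3}\left[\left(1-\frac{2\alpha-1}{\epsilon}\right)^2-\frac{2\alpha-1}{\epsilon^2}\right]+o(T^2).
$$

In the scaling regime $\epsilon\ll1$, the bracket is dominated by the familiar term $(2\alpha-1)(2\alpha-2)/\epsilon^2$ [12], which changes sign at $\alpha=1$. At large bias the bracket tends to $+1$ for every $\alpha$.

High quality does not require extreme parameters. For $f=e^{-\omega}$ and $\alpha=1/2$, Eq. (13) gives

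$$
\langle e^{\theta(X+Y)}\rangle=\frac{\Gamma(T-\theta T)\,\Gamma(1+T+\theta T)}{\Gamma(T)\,\Gamma(1+T)}.
$$

By Euler's beta integral, this is the transform of

$$
P_T(E)=\frac{\Gamma(1+2T)}{\Gamma(1+T)^2}\,\frac{e^{-E}}{(1+e^{-E/T})^{1+2T}},\qquad\text{so that}\qquad G=\frac{\Gamma(1+2T)}{\Gamma(1+T)^2}\,(1+e^{-\epsilon/T})^{-2T}.\tag{20}
$$

Take $\epsilon=16$ and $\Omega=2.5\,W_0$. At $T=0$ one has $m\approx0.56$ and $R\approx1.45$. At $T=2$, Eq. (20) gives $G=6(1+e^{-8})^{-4}$, and Eq. (5) gives $m\approx1.003$ and $R\approx105$. As $T\to\infty$, Eq. (6) shows that the synchronization is lost again.

With the values $\hbar\omega_c=12.5$ meV and $\Delta=4\times10^{-4}\omega_c$ used in Ref. [9], this example corresponds to a bias of $0.2$ eV, a temperature of $290$ K and $\Omega\approx1.3\ \mathrm{s}^{-1}$. The frequency lies within the range proposed there, although the coupling is twenty times weaker.

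In conclusion, noise-induced synchronization of incoherent tunneling has no threshold in the coupling strength. Whether its quality can be made arbitrarily high is decided by the high-frequency tail of the bath, and Eqs. (7)–(9) give the optimal quality to leading order in its logarithm. The price of high quality is a small absolute driving frequency, since $W_0$ falls rapidly with the bias. The growth law for cutoffs steeper than exponential and the corrections at finite $\Delta$ remain open. The results suggest that weakly coupled charge-transfer systems in the inverted regime are natural candidates for observing the effect.

---

[1] A. Pikovsky, M. Rosenblum, and J. Kurths, *Synchronization* (Cambridge University Press, 2001).

[2] L. Gammaitoni, P. Hänggi, P. Jung, and F. Marchesoni, Rev. Mod. Phys. **70**, 223 (1998).

[3] J. A. Freund, A. B. Neiman, and L. Schimansky-Geier, Europhys. Lett. **50**, 8 (2000).

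[4] J. Casado-Pascual *et al.*, Phys. Rev. E **71**, 011101 (2005).

[5] R. Löfstedt and S. N. Coppersmith, Phys. Rev. Lett. **72**, 1947 (1994); M. Grifoni and P. Hänggi, Phys. Rev. Lett. **76**, 1611 (1996).

[6] I. Goychuk and P. Hänggi, Phys. Rev. E **59**, 5137 (1999).

[7] T. Wagner *et al.*, Nat. Phys. **15**, 330 (2019); R. Hussein *et al.*, arXiv:2006.13773; H. Mannel *et al.*, arXiv:2505.14221.

[8] O. V. Zhirov and D. L. Shepelyansky, Eur. Phys. J. D **38**, 375 (2006); F. Hassler, D. Scheer, S. Saquaque, and S. Kim, arXiv:2605.30271.

[9] I. Goychuk, J. Casado-Pascual, M. Morillo, J. Lehmann, and P. Hänggi, Phys. Rev. Lett. **97**, 210601 (2006).

[10] I. Goychuk, J. Casado-Pascual, M. Morillo, J. Lehmann, and P. Hänggi, AIP Conf. Proc. **922**, 507 (2007).

[11] R. A. Marcus, Rev. Mod. Phys. **65**, 599 (1993); R. Englman and J. Jortner, Mol. Phys. **18**, 145 (1970).

[12] A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987); U. Weiss, *Quantum Dissipative Systems* (World Scientific, 1999).

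[13] G.-L. Ingold and Yu. V. Nazarov, in *Single Charge Tunneling*, edited by H. Grabert and M. H. Devoret (Plenum, 1992).

[14] M. Merkli and H. Song, arXiv:1210.0357.

[15] K. Sato, *Lévy Processes and Infinitely Divisible Distributions* (Cambridge University Press, 1999), Chaps. 2 and 10.

[16] P. Minnhagen, Phys. Lett. A **56**, 327 (1976).

[17] S. Asmussen, C. Klüppelberg, and K. Sigman, Stoch. Proc. Appl. **79**, 265 (1999); P. Jelenković, P. Momčilović, and B. Zwart, Queueing Syst. **46**, 97 (2004).

[18] A. V. Nagaev, Theory Probab. Appl. **14**, 51 (1969).
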